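\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\es}{\varepsilon_*}

\title{Sharp Non-linear Smoothing for the Periodic Generalized Non-linear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact amount of non-linear smoothing for the Schr\"odinger equation on the circle with non-linearity $|u|^{p-1}u$. For odd $p\geq5$ and data in $H^s$, with $s$ anywhere above the scaling index $s_c$, the solution differs from a phase rotation of the free evolution by a continuous curve in $H^{s+\es}$, where $\es=\min((p-1)(s-s_c),s,1)$. For generic data no larger exponent is possible, whichever phase is used. Both statements also hold for every real $p>3$ when $\max(0,s_c)<s<p-1$.
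\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\tag{p-NLS}\label{NLS}
\begin{cases}
iu_t+u_{xx}\pm|u|^{p-1}u=0,\\
u(0)=u_0\in H^s(\T),
\end{cases}
\end{equation}
on $\T=\R/2\pi\mathbb Z$. Its scaling index is
\[
s_c=\frac12-\frac2{p-1}.
\]
For odd $p\ge5$, local well-posedness in the range $s>s_c$ is due to Bourgain \cite{Bo}. For non-algebraic powers on tori, see Lee \cite{Lee} and Kwak and Kwon \cite{KK}.

The free group $W_t=e^{it\partial_x^2}$ does not regularize, but the non-linear part of a solution may be smoother than its data. On the circle one must first remove a resonant rotation, with phase
\[
\theta(t)=\pm\frac{p+1}{4\pi}\int_0^t\int_\T|u|^{p-1}\,dx\,dt'.
\]
The question is then to find all $\varepsilon$ for which $u-e^{i\theta(t)}W_tu_0$ takes values in $H^{s+\varepsilon}$.

For the cubic equation, Erdo\u{g}an and Tzirakis \cite{ET} obtained every $\varepsilon<\min(2s,\frac12)$. With G\"urel \cite{EGT} they reached a full derivative for $s>\frac12$. See \cite{KST} for an approach through complete integrability. For odd $p\geq5$, McConnell \cite{McC}, building on the normal form method of Oh and Stefanov \cite{OS}, proved local in time smoothing for
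\begin{equation}\label{old}
s>\frac{p-3}{2(p-1)},\qquad \varepsilon<\min\big((p-1)(s-s_c)-1,\ s-s_c,\ 1\big).
\end{equation}
Related estimates have since been proved for damped and forced equations by Chen, Xiang, Zhang and Zhao \cite{CXZZ}. Bernier, Gr\'ebert and Robert \cite{BGR} constructed a normal form near the origin in which the non-linearity is regularizing up to a gauge transformation. To our knowledge, \eqref{old} has remained the best range for general data. On $\T^2$, Sun and Tzvetkov \cite{ST} showed that deterministic smoothing for the cubic equation already fails for the second Picard iterate.

We find the optimal exponent in the whole subcritical range, and show that it is attained. Throughout the paper we assume that
\begin{equation}\label{hyp}
p>3,\qquad s>\max(0,s_c),\qquad\text{and $s<p-1$ if $p$ is not an odd integer,}
\end{equation}
and we set
\[
\es=\min\big((p-1)(s-s_c),\ s,\ 1\big).
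\]
Solutions are the usual ones, which lie locally in time in $X^{s,b}$ with $b>\frac12$. Their construction is recalled in Lemma \ref{LWP}.

\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $u$ solve \eqref{NLS} on $[-T,T]$ with $\sup_{|t|\le T}\|u(t)\|_{H^s}\le R$. Then
\[
u-e^{i\theta(t)}W_tu_0\in C\big([-T,T];H^{s+\es}(\T)\big),
\]
and the norm of this function is at most $C(p,s,R)(1+T)$.
\end{theorem}

\begin{theorem}\label{sharp}
Assume \eqref{hyp}. There is a dense $G_\delta$ set of data $u_0\in H^s(\T)$ with the following property. For every $\varepsilon>\es$, every $T>0$ within the lifespan of $u$, and every function $\lambda:[0,T]\to\C$,
\[
u-\lambda(t)W_tu_0\notin L^\infty\big([0,T];H^{s+\varepsilon}(\T)\big).
\]
\end{theorem}

\begin{remark}
Compared with \eqref{old}, the first entry of the minimum increases by a full derivative, the second increases by $s_c$, and the endpoint is included. For $p=5$ the gain is $\min(s,1)$ for all $s>0$, whereas \eqref{old} requires $s>\frac14$. For $p=7$ it is $\min(6s-1,s,1)$ for $s>\frac16$, in place of $\varepsilon<\min(6s-2,s-\frac16,1)$ for $s>\frac13$.
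\end{remark}

\begin{remark}
For $p\ge5$, the quantity $\min((p-1)(s-s_c),1)$ is the threshold predicted in Euclidean space by a conjecture of Correia, Oliveira and Silva \cite{COS}. The further restriction $\varepsilon\le s$ on the circle comes from a resonance between one frequency of size $N$ and two opposite frequencies of size $N^{1/2}$. This interaction is absent when $p=3$.
\end{remark}

\begin{remark}
For odd $p\geq5$, hypothesis \eqref{hyp} is just $s>s_c$. For other powers, the condition $s<p-1$ enters only through the composition estimate \eqref{moser}. We do not claim that this upper bound on $s$ is optimal.
\end{remark}

For the defocusing equation, conservation of mass and energy bounds the $H^1$ norm. The two theorems therefore give the following.

\begin{corollary}
Let $p>3$ be real, and take the minus sign in \eqref{NLS}. For $u_0\in H^1(\T)$ and all $t\in\R$,
\[
\|u(t)-e^{i\theta(t)}W_tu_0\|_{H^2}\le C(p,\|u_0\|_{H^1})(1+|t|).
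\]
The space $H^2$ cannot be replaced by any $H^r$ with $r>2$.
\end{corollary}

We use the gauge of \cite{McC} and, as in \cite{BIT,EGT,OS,McC}, an integration by parts in time. In \cite{McC} this step produces terms of degree $2p-1$, and the lower bound on $s$ in \eqref{old} is the scaling index for that degree. We instead paralinearize, in the spirit of Bony \cite{Bony}, and view $|u|^{p-1}$ as a potential acting on a wave of frequency $N$. The part of the potential at spatial frequency $K\ll N$ meets an oscillation of size $KN$ in time. We truncate $u$ inside the potential at the matching frequency $M=\sqrt{KN}$, and integrate by parts only against the truncated potential. This keeps the terms of higher degree under control down to $s_c$. The truncation error is essentially quadratic in the high frequencies, and so gains $M^{-2s}$. To estimate products with a rough potential we use Galilean localization, as in \cite{Bo,Lee,KK}.

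Section \ref{background} collects the linear estimates and the local theory. Section \ref{resonant} decomposes the non-linearity and proves two multilinear estimates. Section \ref{normal} constructs the normal form, and Section \ref{lemmas} completes the proof of Theorem \ref{main}. Theorem \ref{sharp} is proved in Section \ref{sharpness}.

\section{Smoothing}

\subsection{Background}\label{background}
Put $q=p-1>2$ and $F(\zeta)=\pm|\zeta|^q\zeta$. With $\partial,\bar\partial$ the Wirtinger derivatives, let
\[
A=\partial F=\pm\tfrac{p+1}2|\zeta|^q,\qquad B=\bar\partial F=\pm\tfrac{p-1}2|\zeta|^{q-2}\zeta^2 .
\]
Both are $C^2$ functions. We write $D$ for the real differential, so that $DF(\zeta)[h]=A(\zeta)h+B(\zeta)\bar h$. The symbol $\tilde f$ stands for either $f$ or $\bar f$.

The following parameters are fixed throughout:
\[
\sigma=\min\Big(s,\frac12-\frac1q\Big),\quad
\alpha=\frac13\Big(\frac12-\sigma\Big),\quad
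\rho=\min\big(q(s-s_c),1\big),\quad
d=(\sigma-\rho)_+,\quad
\beta=\frac12+\frac d3 .
\]
Direct computation gives
\begin{equation}\label{param}
0<\alpha<\tfrac16,\qquad q\alpha=\tfrac{2-\rho}3<\tfrac23,\qquad
\beta=\max\big(\tfrac12,(q-1)\alpha\big)<\tfrac23,\qquad \es=\min(s,\rho),
\end{equation}
and
\begin{equation}\label{dloss}
d=s-\es\qquad\text{if }s<1.
\end{equation}
The letter $\eta$ denotes a sufficiently small positive number depending on $p$ and $s$. Implicit constants may depend on $p,s,\eta$ and on the bound $R$ for the data.

Fix a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. The letters $K,L,M,N$ range over $\{\frac12,1,2,4,\dots\}$. Let $P_{\le N}$ have symbol $\chi(k/N)$. Then $P_{1/2}:=P_{\le1/2}$ is the spatial mean. Set $P_N=P_{\le N}-P_{\le N/2}$ for $N\geq1$, and write $f_N$, $f_{\le N}$, $f_{>N}$ accordingly. If $\delta_yf=f(\cdot+y)-f$, then
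\begin{equation}\label{kernel}
P_Nf=\int_\R\psi_N(y)\,\delta_yf\,dy,\qquad \psi_N(y)=N\psi(Ny),\quad N\ge1,
\end{equation}
for a real Schwartz function $\psi$ of mean zero. The space-time multipliers $S_L$ and $Q_{<\mu}$ have symbols $\chi(\tau/L^2)$ and $\chi((\tau+k^2)/\mu)$, and $Q_{\ge\mu}=1-Q_{<\mu}$.

It is convenient to index Lebesgue norms by the reciprocal exponent:
\[
\|f\|_{[\gamma]}=\|f\|_{L^{1/\gamma}(\R\times\T)}.
\]
Let $\|f\|_{X^{s,b}}=\|\langle k\rangle^s\langle\tau+k^2\rangle^b\widehat f\|_{L^2_\tau\ell^2_k}$, and let $X^{s,b}_T$ be the space of restrictions to $[0,T]$. The number $b\in(\frac12,\frac56)$ will be fixed in Lemma \ref{LWP}. We abbreviate $X=X^{0,b}$.

We use three known results. The first is the pair of Strichartz estimates \cite{Bo,KV}
\begin{equation}\label{str}
\|W_tf\|_{L^4([0,1]\times\T)}\lesssim\|f\|_{L^2},\qquad
\|W_tf_{\le L}\|_{L^r([0,1]\times\T)}\lesssim L^{\frac12-\frac3r}\|f\|_{L^2}\quad(6<r\le\infty).
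\end{equation}
The second is the Duhamel estimate (see \cite{ETbook}): for $0\le b'<\frac12$, $b+b'<1$ and $T\le1$,
\begin{equation}\label{duh}
\Big\|\int_0^tW_{t-t'}f(t')\,dt'\Big\|_{X^{s,b}_T}\lesssim T^{1-b-b'}\|f\|_{X^{s,-b'}} .
\end{equation}
The third is the composition estimate (see \cite{GOV} and \cite[Chapter 5]{RS}). Let $g$ be smooth on $\C\setminus\{0\}$ and positively homogeneous of degree $a\geq1$, and let $s\geq1$. If $s<a$, or if $g$ is a polynomial in $\zeta,\bar\zeta$, then
\begin{equation}\label{moser}
\|g(f)\|_{H^s}\lesssim\|f\|_{H^s}^a .
\end{equation}
Under \eqref{hyp}, this applies to $F$, $A$ and $B$ whenever $s\ge1$.

\begin{lemma}\label{linear}
We have $X\subset L^4(\R\times\T)$. Suppose that $g\in X$ has spatial frequencies in an interval of length $O(L)$, and let $f=1_J(t)g$ for an interval $J\subset\R$. Then, uniformly in $J$ and $\mu>0$,
\begin{align}
\|f\|_{[\gamma]}+\|Q_{<\mu}f\|_{[\gamma]}&\lesssim L^{\frac12-3\gamma}\|g\|_X,&&0\le\gamma<\tfrac16,\label{low}\\
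\|Q_{\geq\mu}f\|_{[\gamma]}&\lesssim\mu^{-\gamma}L^{\frac12-\gamma}\|g\|_X,&&0\le\gamma\le\tfrac12,\label{high}\\
\|g\|_{[1/6]}&\lesssim L^\eta\|g\|_{X^{0,b'}}&&\text{for some }b'=b'(\eta)<\tfrac12.\label{L6}
\end{align}
Moreover, for arbitrary $f_1,f_2\in X$,
\begin{equation}\label{bil}
\|P_{\le L}(\tilde f_1\tilde f_2)\|_{[\gamma]}\lesssim L^{1-3\gamma}\|f_1\|_X\|f_2\|_X,\qquad0\le\gamma<\tfrac13 .
\end{equation}
\end{lemma}

\begin{proof}
The embedding and the bound for $f$ in \eqref{low} follow from \eqref{str} by Galilean invariance, transference, and summation over unit time intervals. The function $Q_{<\mu}f$ is an average of the functions $1_{J+t'}(t)W_{t'}g(t-t')$ against an integrable kernel in $t'$. Since $g\mapsto W_{t'}g(\cdot-t')$ is an isometry of $X$, we obtain \eqref{low}.

Let $f^\sharp=W_{-t}f$. Since $W_{-t}g\in H^b_tL^2_x\subset L^\infty_tL^2_x$, we have
\[
\|f^\sharp(\cdot-t')-f^\sharp\|_{L^2_{t,x}}\lesssim|t'|^{1/2}\|g\|_X.
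\]
Hence $\|Q_{\geq\mu}f\|_{L^2_{t,x}}\lesssim\mu^{-1/2}\|g\|_X$. Interpolating with the $L^\infty_tL^2_x$ bound and using Bernstein's inequality gives \eqref{high}.

For \eqref{L6}, interpolate $X^{0,0}=L^2$ with \eqref{low}, which holds for every $b>\frac12$. First choose $\gamma$ close to $\frac16$, and then choose $b$ close to $\frac12$.

For \eqref{bil}, split the frequencies of $f_1$ and $f_2$ into intervals of length $L$. Each interval for one factor interacts with $O(1)$ intervals for the other. Apply \eqref{low} with exponent $\gamma/2$ to both pieces, and sum by Cauchy--Schwarz.
\end{proof}

Call $U$ \emph{admissible} if it is supported in $|t|\le2$ and $\|U\|_{X^{\sigma,b}}\lesssim1$. For $a\in\{q-2,q-1,q\}$, a \emph{coefficient of degree $a$} is a function $\cG=g(U)$, where $U$ is admissible and $g$ is smooth on $\C\setminus\{0\}$ and positively homogeneous of degree $a$. Only finitely many $g$ will occur, namely derivatives of $F$.

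\begin{lemma}\label{coeff}
If $U$ is admissible, then
\begin{equation}\label{Ubound}
\|U\|_{[\alpha]}\lesssim1,\qquad\|U_{\le M}\|_{[\gamma]}\lesssim M^{3(\alpha-\gamma)_+}\quad(\gamma\ge0).
\end{equation}
If $\cG$ is a coefficient of degree $a$ and $a\alpha\le\gamma\le\frac23$, then
\begin{equation}\label{Gbound}
\|\cG\|_{[\gamma]}\lesssim1,\qquad\|P_L\cG\|_{[\gamma+\eta]}+\|(1-S_L)\cG\|_{[\gamma+\eta]}\lesssim L^{-3\eta}.
\end{equation}
The smallness required of $\eta$ does not depend on $b$.
\end{lemma}

\begin{proof}
Since $\sigma=\frac12-3\alpha$, the first bound in \eqref{Ubound} follows from \eqref{low} and the Littlewood--Paley inequality. The second follows by summing \eqref{low} if $\gamma<\alpha$, and from the support condition if $\gamma\geq\alpha$.

For a space-time shift $h=(h_0,h_1)$, put $|h|=|h_0|^{1/2}+|h_1|$ and let $\delta_h$ be the corresponding difference. Suppose that $L|h|\le1$, and take $\mu=L/|h|\geq L^2$. The Fourier support of $Q_{<\mu}U_L$ lies in $|\tau|\lesssim\mu$, $|k|\lesssim L$, so
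\[
\|\delta_hQ_{<\mu}U_L\|_X\lesssim L|h|\,\|U_L\|_X.
\]
Apply \eqref{low} to this function and \eqref{high} to $Q_{\ge\mu}U_L$. If $\alpha+\eta<\frac16$, we get
\[
\|\delta_hU_L\|_{[\alpha+\eta]}\lesssim\min(1,L|h|)^{\alpha}L^{-3\eta}.
\]
For $L|h|>1$ the same bound is immediate from \eqref{low}. If also $3\eta<\alpha$, summation gives $\|\delta_hU\|_{[\alpha+\eta]}\lesssim|h|^{3\eta}$.

With $a'=\min(a,1)$, we have $|g(\zeta)-g(\zeta')|\lesssim|\zeta-\zeta'|^{a'}(|\zeta|+|\zeta'|)^{a-a'}$. Therefore $\|\cG\|_{[a\alpha]}\lesssim1$ and
\[
\|\delta_h\cG\|_{[a\alpha+\eta]}\lesssim\|\delta_hU\|_{[\alpha+\eta/a']}^{a'}\|U\|_{[\alpha]}^{a-a'}\lesssim|h|^{3\eta}.
\]
The supports of $\cG$ and $\delta_h\cG$ have bounded measure, so $a\alpha$ may be replaced by any larger index. Integrating against the kernels of $P_L$ and $S_L$ proves \eqref{Gbound}. For $P_{1/2}$, the bound on $\cG$ itself suffices.
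\end{proof}

We include the local theory, since $p$ need not be an integer.

\begin{lemma}\label{LWP}
There are $b\in(\frac12,\frac56)$ and $\delta>0$ such that the following holds. For every $R$ there is $T_R\in(0,1]$ such that, if $\|u_0\|_{H^s}\le R$, then \eqref{NLS} has a solution $u\in X^{s,b}_{T_R}$ with
\begin{equation}\label{lwp}
\|u\|_{X^{s,b}_{T_R}}\lesssim1,\qquad\|u-W_tu_0\|_{X^{s,b}_T}\lesssim T^\delta\quad(T\le T_R).
\end{equation}
The solution is unique in $X^{\sigma,b}_T$. On this set of data, $u_0\mapsto u$ is Lipschitz from $L^2$ to $C([0,T_R];L^2)$.
\end{lemma}

\begin{proof}
Let $\cG$ be a coefficient of degree $q$, and choose $\eta$ with $q\alpha+\eta\le\frac23$. By \eqref{Gbound}, and by the proof of \eqref{bil} with \eqref{L6} in place of \eqref{low},
\[
\Big|\int_{\R\times\T}\cG\tilde f_1\bar f_2\Big|
\le\sum_L\|P_L\cG\|_{[2/3]}\|P_{\le2L}(\tilde f_1\bar f_2)\|_{[1/3]}
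\lesssim\sum_LL^{-\eta}\|f_1\|_{X^{0,b'}}\|f_2\|_{X^{0,b'}}.
\]
Here $b'<\frac12$ does not depend on $b$, so we may fix $b<1-b'$ and $\delta=1-b-b'$. The fundamental theorem of calculus now gives
\begin{equation}\label{diff}
\|F(U)-F(U')\|_{X^{0,-b'}}\lesssim\|U-U'\|_X
\end{equation}
for admissible $U,U'$.

Suppose that, in addition, $\|U\|_{X^{s,b}}\lesssim1$. We claim that $\|F(U)\|_{X^{s,-b'}}\lesssim1$. For $s\ge1$ this follows from \eqref{moser}. For $s<1$, apply \eqref{diff} with $U'=0$ and with $U'$ a spatial translate of $U$, and use
\[
\|f\|_{X^{s,c}}^2\sim\|f\|_{X^{0,c}}^2+\int_\R\|\delta_yf\|_{X^{0,c}}^2\frac{dy}{|y|^{1+2s}}.
\]
By \eqref{duh}, for small $T_R$ the Duhamel map preserves a closed ball of $X^{s,b}_{T_R}$ and is a contraction for the $X^{0,b}_{T_R}$ metric. The ball is complete in that metric. This gives existence, \eqref{lwp} and the Lipschitz bound. Uniqueness follows from \eqref{diff} and \eqref{duh} on short intervals.
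\end{proof}

\subsection{Resonant Decomposition}\label{resonant}
Let $u$ be as in Lemma \ref{LWP}, and put
\[
v=e^{-i\theta(t)}u,\qquad z=v-W_tu_0.
\]
By \eqref{Ubound}, $\theta'$ is bounded in $L^{1/(q\alpha)}(0,T_R)\subset L^{3/2}(0,T_R)$. Thus $e^{-i\theta}$ is bounded in $W^{1,3/2}(0,T_R)\subset H^b(0,T_R)$. Since $H^b$ is an algebra, $v$ is bounded in $X^{s,b}_{T_R}$. We extend $v$ to a function supported in $|t|\le2$ with $\|v\|_{X^{s,b}}\lesssim1$. On $[0,T_R]$ it solves
\begin{equation}\label{veq}
v_t=iv_{xx}+i\cN,\qquad\cN=\cN(v)=F(v)-\omega v,\qquad\omega=P_{1/2}A(v).
\end{equation}
We define $\cN$ and $\omega$ by these formulas for all $t$. By \eqref{Ubound} and H\"older's inequality,
\begin{equation}\label{Nbound}
\|\omega\|_{[q\alpha]}+\|\cN\|_{[p\alpha]}\lesssim1.
\end{equation}
Since $p\alpha<\frac56$, the Fourier coefficients of $v$ are absolutely continuous on $[0,T_R]$.

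Fix $N\geq128$ and $J=[0,t]\subset[0,T_R]$, and write $\iint$ for integration over $J\times\T$. A \emph{test wave} is a function $w(t')=\chi(t')W_{t'}w_0$, where $\|w_0\|_{L^2}\le1$ and $w_0$ has frequencies in $N/2\le|k|\le2N$. Thus $\|w\|_X\lesssim1$. Duhamel's formula gives
\begin{equation}\label{dual}
\|P_Nz(t)\|_{L^2}=\sup_w\Big|\iint\bar w\,P_N\cN\Big| .
\end{equation}
By \eqref{kernel} and Taylor's formula,
\begin{gather*}
P_N\cN=(A(v)-\omega)v_N+B(v)\bar v_N+\mathcal R_N,\\
\mathcal R_N=\int_\R\psi_N(y)\int_0^1(1-\vartheta)D^2F(v+\vartheta\delta_yv)[\delta_yv,\delta_yv]\,d\vartheta\,dy .
\end{gather*}
The gauge has removed the mean of the potential, so $A(v)-\omega=\sum_{K\ge1}P_KA(v)$. Consequently
\begin{equation}\label{decomp}
\iint\bar w\,P_N\cN=\sum_{1\le K\le N/128}\iint P_K(\bar wv_N)A(v)+\iint\bar w\bar v_NB(v)+\mathcal E,
\end{equation}
where
\[
\mathcal E=\iint\bar w\,\mathcal R_N+\sum_{N/128<K\le8N}\iint\bar wv_N\,P_KA(v).
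\]

Each term of $\mathcal E$ is a superposition of products of three waves and a coefficient. The $L^6$ estimate would lose a factor $N^\eta$ on such products, and hence the endpoint. The next lemma avoids this loss by using the fact that three waves cannot resonate with a slowly varying coefficient.

\begin{lemma}\label{tri}
Let $\cG$ be a coefficient of degree $q-1$, and let $f_j\in X$ have spatial frequencies in the support of the symbol of $P_{N_j}$. Then
\[
\Big|\iint\tilde f_1\tilde f_2\tilde f_3\,\cG\Big|\lesssim\min(N_1,N_2,N_3)^d\prod_{j=1}^3\|f_j\|_X .
\]
\end{lemma}

\begin{proof}
Assume that $N_3$ is the minimum and that $\|f_j\|_X=1$. By \eqref{param}, we may use \eqref{Gbound} with $\gamma=\beta$. If $N_3\geq128$, put $L_0=N_3/128$ and write
\[
\cG=\cG_0+(1-S_{L_0})P_{\le L_0}\cG+\sum_{L>L_0}P_L\cG,\qquad\cG_0=S_{L_0}P_{\le L_0}\cG .
\]
If $N_3<128$, write $\cG=\sum_LP_L\cG$ and put $\cG_0=0$.

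Each piece other than $\cG_0$ has spatial frequencies $O(L)$ and $[\beta+\eta]$-norm $O(L^{-3\eta})$, for some $L\gtrsim N_3$. Apply \eqref{bil} to $\tilde f_1\tilde f_2$ with index $\frac{1-\eta}3$, and \eqref{low} to $f_3$ with index $\frac23-\beta-\frac{2\eta}3\in(0,\frac16)$. The contribution of the piece is
\[
\lesssim L^{\eta}\,N_3^{d+2\eta}\,L^{-3\eta}=N_3^d(N_3/L)^{2\eta},
\]
which sums to $O(N_3^d)$.

It remains to treat $\cG_0$. Attach $1_J$ to $f_1$ and integrate over $\R\times\T$. Let $n_j$ be the spatial frequency of $\tilde f_j$. Then $|n_j|\geq N_3/2$, while $m=n_1+n_2+n_3$ satisfies $|m|\le N_3/64$. The identity
\[
n_1^2+n_2^2-n_3^2=m^2-2(n_1-m)(n_2-m)
\]
and its permutations show that $|\pm n_1^2\pm n_2^2\pm n_3^2|\geq N_3^2/4$ when the signs are not all equal. When they are all equal, this bound is trivial. The time frequencies of $\cG_0$ are at most $2L_0^2$ in size. So, with $\mu=L_0^2$, the integral vanishes if $Q_{<\mu}$ is applied to all three factors.

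We are left with three terms, in each of which some factor carries $Q_{\geq\mu}$. Split $f_1$ and $f_2$ into frequency intervals of length $N_3$, as in the proof of \eqref{bil}. Use \eqref{high} with index $\frac34-\beta$ for the factor carrying $Q_{\geq\mu}$, and \eqref{low} with index $\frac18$ for the other two. Since $\mu\sim N_3^2$, a factor with index $\gamma$ costs $N_3^{1/2-3\gamma}$ in either case. As $\|\cG_0\|_{[\beta]}\lesssim1$, the total is $O(N_3^{3/2-3(1-\beta)})=O(N_3^d)$.
\end{proof}

The second estimate controls the resonant interactions. Its constant does not depend on the frequencies of $f_1$ and $f_2$.

\begin{lemma}\label{quad}
Let $\cG$ be a coefficient of degree $q-2$. Suppose that $H$ has spatial frequencies $O(K)$ and that $\|H\|_{[\gamma]}\lesssim K^{1-3\gamma}$ for each $0\le\gamma<\frac13$. Then, for $f_1,f_2\in X^{\sigma,b}$,
\[
\Big|\iint H\tilde f_1\tilde f_2\,\cG\Big|\lesssim K^{\sigma+d}\|f_1\|_X\|f_2\|_X .
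\]
\end{lemma}

\begin{proof}
Let $\beta'=\beta-\alpha$. Then $\beta'\geq(q-2)\alpha$, $\frac13<\beta'<\frac23$, and $3\beta'-1=\sigma+d$. Normalize $\|f_j\|_X=1$, and write $\cG=P_{\le K}\cG+\sum_{L>K}P_L\cG$. In every term we apply \eqref{bil} to $\tilde f_1\tilde f_2$ with index $\frac{1-\eta}3$.

For the first term, give $\cG$ the index $\beta'$ and $H$ the index $\frac23-\beta'+\frac\eta3$. The result is $K^\eta K^{3\beta'-1-\eta}$. For $L>K$, give $P_L\cG$ the index $\beta'+\eta$ and $H$ the index $\frac23-\beta'-\frac{2\eta}3$. The result is $L^\eta L^{-3\eta}K^{3\beta'-1+2\eta}$. Both indices used for $H$ lie in $(0,\frac13)$ when $\eta$ is small. Summing in $L$ completes the proof.
\end{proof}

\subsection{Normal Form Reduction}\label{normal}
The main terms of \eqref{decomp} have the form $\iint\Lambda(w,v_N)g(v)$, in one of two cases:
\begin{itemize}
\item[A)] $\Lambda(w,f)=P_K(\bar wf)$ with $1\le K\le N/128$, and $g=A$;
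\item[B)] $\Lambda(w,f)=\bar w\bar f$ and $g=B$. Here we set $K=N$.
\end{itemize}
In this subsection, $w$ and $f$ have spatial frequencies in $N/8\le|k|\le8N$. We say that an operator $\cH$ on such pairs is of \emph{type $K$} if its output has frequencies $O(K)$ and
\[
\cH(w,f)(x)=\int_{\R^2}\overline{w(x+y)}\,\tilde f(x+y')\,d\nu(y,y')
\]
for a complex measure $\nu$ of total variation $O(1)$. The operator $\Lambda$ is of type $K$. If $\cH$ is of type $K$, then so is $K^{-1}\partial_x\cH$. All our norms are translation invariant, so estimates for the product $\bar w\tilde f$ pass to $\cH(w,f)$. In particular, \eqref{bil} gives
\begin{equation}\label{type}
\|\cH(w,f)\|_{[\gamma]}\lesssim K^{1-3\gamma}\|w\|_X\|f\|_X,\qquad0\le\gamma<\tfrac13 .
\end{equation}

\begin{lemma}\label{NF}
In both cases there is an operator $\cT$ of type $K$ such that, whenever $w_t=iw_{xx}$,
\begin{equation}\label{nf}
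KN\,\Lambda(w,f)=\partial_t\cT(w,f)-\cT(w,f_t-if_{xx}).
\end{equation}
In Case A we have $\cT=K\partial_x^{-1}P_K\cH_0$, where $\cH_0$ is of type $N$ and does not depend on $K$.
\end{lemma}

\begin{proof}
Let $k$ and $k_1$ be the frequencies of $w$ and $f$. Set $\Phi=k^2-k_1^2$ in Case A and $\Phi=k^2+k_1^2$ in Case B. Define $\cT$ by multiplying the symbol of $\Lambda$ by $KN/(i\Phi)$. Then \eqref{nf} is the product rule.

In Case A the output frequency $m=k_1-k$ satisfies $0<|m|\le N/64$. Hence $k$ and $k_1$ have the same sign, and
\[
\frac{KN}{i\Phi}=\frac K{im}\cdot\frac{-N}{k+k_1}.
\]
On this set, the last factor equals $a(k/N,k_1/N)$ for a fixed $a\in C_c^\infty(\R^2)$. By Fourier inversion of $a$, it defines an operator $\cH_0$ of type $N$. The multiplier $K\partial_x^{-1}P_K$ has a kernel bounded in $L^1$, so $\cT$ is of type $K$. In Case B, the symbol $N^2/(i\Phi)$ itself has the form $a(k/N,k_1/N)$.
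\end{proof}

\subsection{Lemmas}\label{lemmas}
We first suppose that $s<1$. Fix $0<\kappa<\min(s,1-s)$ and, following Tao \cite{Tao}, introduce the frequency envelope
\[
c_N=\sum_L\min(L/N,N/L)^\kappa L^s\|v_L\|_X,\qquad e_N=N^{-s}c_N.
\]
Then $\|v_N\|_X\le e_N$, $\sum_Nc_N^2\lesssim1$, and $c_L\le\max(L/N,N/L)^\kappa c_N$. Since $\|\delta_yv_L\|_X\lesssim\min(1,L|y|)e_L$, we also have
\begin{equation}\label{env}
\sum_LL^{a}\|\delta_yv_L\|_X\lesssim(1+N|y|)N^ae_N,\qquad0\le a<s-\kappa .
\end{equation}

\begin{lemma}\label{error}
If $s<1$, then $|\mathcal E|\lesssim N^{-\es}e_N$.
\end{lemma}

\begin{proof}
The functions $v+\vartheta\delta_yv$ are admissible, uniformly in $y$ and $\vartheta$. Decompose both copies of $\delta_yv$ in $\mathcal R_N$ dyadically. Lemma \ref{tri} and \eqref{env} give
\[
\Big|\iint\bar w\,\mathcal R_N\Big|\lesssim N^de_N^2\int_\R|\psi_N(y)|(1+N|y|)^2\,dy\lesssim N^de_N^2.
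\]
For $K\sim N$, write
\[
P_KA(v)=\int_\R\psi_K(y)\int_0^1DA(v+\vartheta\delta_yv)[\delta_yv]\,d\vartheta\,dy.
\]
The same argument bounds $\iint\bar wv_NP_KA(v)$ by $O(N^de_N^2)$. Finally, $N^de_N\lesssim N^{-\es}$ by \eqref{dloss}.
\end{proof}

The next lemma is the central estimate.

\begin{lemma}\label{key}
Let $s<1$. In Case A or B, let $M$ be the largest dyadic number with $M^2\le KN$. Then
\begin{equation}\label{keyest}
\Big|\iint\Lambda(w,v_N)g(v)\Big|\lesssim e_N\Big(N^{-\es}c_M^2+N^{-1}M^{1-\es}+N^{-\es-\eta}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $U=v_{\le M}$, $H_1=\Lambda(w,v_N)$ and $H_2=\cT(w,v_N)$. By \eqref{type}, Lemma \ref{quad} applies to $H_1$ and $H_2$ with an extra factor $e_N$. Since $M^2\sim KN$, $\sigma\le s$ and $K\le N$,
\begin{equation}\label{num}
K^{\sigma+d}M^{-2s}\lesssim N^{d-s}=N^{-\es},\qquad KM^{-1-\es}\sim N^{-1}M^{1-\es}.
\end{equation}
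The envelope gives $\|v_{>M}\|_X\lesssim M^{-s}c_M$ and $\|U_x\|_X\lesssim M^{1-s}c_M$. The embedding $H^{1/2-1/q}\subset L^q$ gives
\begin{equation}\label{Lq}
\sup_t\|g(U(t))\|_{L^1_x}\lesssim M^{q(\frac12-\sigma)-1}=M^{1-\rho}.
\end{equation}

\smallskip
\textbf{Step 1: integration by parts in space.} Let $H\in\{H_1,H_2\}$, and suppose that
\begin{equation}\label{fcond}
\|f_L\|_X\lesssim M^{-1}\min(L/M,M/L)\,e_L\qquad\text{for all }L.
\end{equation}
We claim that $\iint H\,Dg(U)[f_x]$ is bounded by the right side of \eqref{keyest}. Indeed,
\[
\iint H\,Dg(U)[f_x]=-\iint H_x\,Dg(U)[f]-\iint H\,D^2g(U)[U_x,f].
\]
Condition \eqref{fcond} implies
\[
\sum_LL^d\|f_L\|_X\lesssim M^{-1-\es},\qquad\|f\|_X\lesssim M^{-1-s}c_M.
\]
The function $K^{-1}H_x$ is the output of an operator of type $K$, so Lemma \ref{tri} bounds the first integral by $O(e_NKM^{-1-\es})$. Lemma \ref{quad} bounds the second by $O(e_NK^{\sigma+d}M^{-2s}c_M^2)$. The claim follows from \eqref{num}.

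\smallskip
\textbf{Step 2: truncating the potential.} By Taylor's formula,
\[
g(v)-g(U)=Dg(U)[v_{>M}]+\int_0^1(1-\vartheta)D^2g(U+\vartheta v_{>M})[v_{>M},v_{>M}]\,d\vartheta .
\]
Integrate this against $H_1$. The first term is covered by Step 1, with $f=\partial_x^{-1}v_{>M}$. By Lemma \ref{quad}, the second contributes $O(e_NK^{\sigma+d}M^{-2s}c_M^2)$. It therefore remains to estimate $\iint H_1g(U)$.

\smallskip
\textbf{Step 3: integration by parts in time.} Both $U$ and $v_N$ are trigonometric polynomials whose coefficients are absolutely continuous on $J$. So \eqref{nf} and \eqref{veq} give
\begin{align*}
\iint H_1g(U)&=\frac1{KN}\Big[\int_\T H_2\,g(U)\,dx\Big]_0^t-\frac1{KN}\iint H_2\,Dg(U)[iU_{xx}]\\
&\quad-\frac1{KN}\iint H_2\,Dg(U)[iP_{\le M}\cN]-\frac1{KN}\iint\cT(w,iP_N\cN)\,g(U)\\
&=:I_1+I_2+I_3+I_4 .
\end{align*}
By \eqref{type}, $\|H_2\|_{L^\infty}\lesssim Ke_N$. Hence \eqref{Lq} gives $|I_1|\lesssim e_NN^{-1}M^{1-\rho}$, which suffices because $\rho\geq\es$. The term $I_2$ is covered by Step 1, with $f=i(KN)^{-1}U_x$.

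For $I_3$, we use \eqref{Ubound} to get
\[
\|Dg(U)\|_{[1-p\alpha]}\lesssim M^{3(2q\alpha-1)_+}=M^{(1-2\rho)_+}\le M^{1-\rho}.
\]
Together with \eqref{Nbound}, this gives $|I_3|\lesssim e_NN^{-1}M^{1-\rho}$.

For $I_4$, note that $|\delta_yF(v)|\lesssim|\delta_yv|(|v|+|v(\cdot+y)|)^q$. By \eqref{kernel}, \eqref{L6}, \eqref{env} and \eqref{Nbound},
\[
\|P_N\cN\|_{[1/6+q\alpha]}\lesssim N^\eta e_N.
\]
Since $\|w\|_{[1/6]}\lesssim N^\eta$ and $\frac13+q\alpha=1-\frac\rho3$, it follows that
\[
\|\cT(w,iP_N\cN)\|_{[1-\rho/3]}\lesssim N^{2\eta}e_N .
\]
This function has frequencies $O(K)$, so we may replace $g(U)$ by $P_{\le CK}g(U)$. We estimate the latter in two ways: by \eqref{Ubound}, and in $L^\infty$ by Bernstein's inequality and \eqref{Lq}. This gives
\[
\|P_{\le CK}g(U)\|_{[\rho/3]}\lesssim\min\big(M^{2-2\rho},KM^{1-\rho}\big).
\]
Thus
\[
|I_4|\lesssim N^{2\eta}e_N\min\big(M^{-2\rho},N^{-1}M^{1-\rho}\big)\le e_NN^{2\eta-\frac{2\rho}{1+\rho}},
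\]
where we used the first entry of the minimum if $M^{1+\rho}\geq N$ and the second otherwise. If $\rho<1$, then $\frac{2\rho}{1+\rho}>\rho\geq\es$. If $\rho=1$, then $\frac{2\rho}{1+\rho}=1>s=\es$. In both cases $|I_4|\lesssim e_NN^{-\es-\eta}$ for small $\eta$.
\end{proof}

When $s\geq1$ we have $\es=1$. No truncation of $v$ is then needed, but the frequencies $K$ must be treated together to avoid a logarithmic loss.

\begin{lemma}\label{large}
If $s\geq1$, then $\sup_{0\le t\le T_R}\|P_Nz(t)\|_{L^2}\lesssim N^{-s-1}c_N$ for $N\geq128$, where $c_N$ is a sequence with $\sum c_N^2\lesssim1$.
\end{lemma}

\begin{proof}
Let $N'=N/128$ and $\Pi=P_{\le4N}-P_{\le N/8}$. Define
\[
c_N=N^s\big(\|\Pi v\|_X+\|\Pi\cN\|_{L^2_{t,x}}+\|P_{>N'}A(v)\|_{L^2_{t,x}}+\|P_{>N'}B(v)\|_{L^2_{t,x}}\big).
\]
By \eqref{moser}, $\sum c_N^2\lesssim1$. Arguing as for \eqref{dual}, with $z_x$ in place of $z$, it suffices to prove that $|\iint\bar w\,\partial_x\cN|\lesssim N^{-s}c_N$ for every test wave $w$. We have
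\[
\partial_x\cN=(A(v)-\omega)v_x+B(v)\bar v_x .
\]
Since $w$ and $v_x$ are bounded in $L^4_{t,x}$, the parts $P_{>N'}A(v)$ and $P_{>N'}B(v)$ of the potentials contribute $O(N^{-s}c_N)$.

In the remaining terms we may replace $v_x$ by $f=\Pi v_x$, which satisfies
\[
\|f\|_X+\|f_t-if_{xx}\|_{L^2(J\times\T)}\lesssim N^{1-s}c_N .
\]
By Lemma \ref{NF}, summed over $K$ in Case A, these terms have the form
\begin{equation}\label{rest}
\iint\big(\partial_t\cT_g(w,f)-\cT_g(w,f_t-if_{xx})\big)g(v),\qquad g\in\{A,B\}.
\end{equation}
Here $\cT_A=N^{-1}\partial_x^{-1}(P_{\le N'}-P_{1/2})\cH_0$ and $\cT_B=N^{-2}P_{\le N'}\cT$, with $\cT$ taken from Case B. Both operators satisfy
\[
\|\cT_g(w,f)\|_{L^1_x}\lesssim N^{-1}\|w\|_{L^2_x}\|f\|_{L^2_x},\qquad
\|\cT_g(w,f)\|_{H^1_x}\lesssim N^{-1}\|w\|_{L^4_x}\|f\|_{L^4_x}.
\]
On $J$, the function $v$ is bounded in $C_tH^1\cap C^1_tH^{-1}$, and $Dg(v)$ is bounded in $C_tH^1$. Hence $g(v)$ is bounded, and $\partial_tg(v)=Dg(v)[v_t]$ is bounded in $H^{-1}$. The chain rule here follows by approximating $v$ by $v_{\le L}$. Integrating by parts in time, we bound \eqref{rest} by a constant times
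\[
N^{-1}\big(\|f\|_{L^\infty_tL^2_x}+\|w\|_{L^4_{t,x}}\|f\|_{L^4_{t,x}}+\|f_t-if_{xx}\|_{L^2(J\times\T)}\big)\lesssim N^{-s}c_N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that
\begin{equation}\label{final}
\sup_{0\le t\le T_R}\|P_Nz(t)\|_{L^2}\lesssim N^{-s-\es}c_N\qquad(N\geq128).
\end{equation}
For $s\geq1$ this is Lemma \ref{large}. For $s<1$, insert Lemmas \ref{error} and \ref{key} into \eqref{dual} and \eqref{decomp}. There are $O(\log N)$ values of $K$, and each $M\le N$ arises from $O(1)$ of them. Since $\sum c_M^2\lesssim1$ and $\es<1$, the right sides of \eqref{keyest} sum to $O(e_NN^{-\es})$. This proves \eqref{final}.

The frequencies $N<128$ are controlled by the $L^2$ bound on $z$. By \eqref{final}, the series $\sum_NP_Nz$ converges in $H^{s+\es}$ uniformly in $t$. So $z\in C([0,T_R];H^{s+\es})$, with norm at most $C(p,s,R)$.

For general $t\in[0,T]$, take points $0=t_0<\dots<t_n=t$ with gaps at most $T_R$ and $n\le1+T/T_R$. Then
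\[
v(t)-W_tu_0=\sum_{j=1}^nW_{t-t_j}\big(v(t_j)-W_{t_j-t_{j-1}}v(t_{j-1})\big).
\]
Equation \eqref{veq} is autonomous, so the local result applies to each summand. This gives continuity and the stated bound. Finally, multiply by $e^{i\theta(t)}$, and use time reversal for $t<0$.
\end{proof}

\section{Sharpness}\label{sharpness}

Each entry in the definition of $\es$ corresponds to a different perturbation of smooth data. A single high mode forces $\varepsilon\le1$, a resonant triple of modes forces $\varepsilon\le s$, and a concentrated wave packet forces $\varepsilon\le q(s-s_c)$. We show that these obstructions occur in every ball of $H^s$, and then apply Baire's theorem.

\subsection{Reductions and Lemmas}
For $\varepsilon>0$ and positive integers $R,n$, let
\[
E=E(\varepsilon,R,n)=\Big\{u_0:\ \|u_0\|_{H^s}\le R,\ \sup_{0\le t\le T_R/n}\|z(t)\|_{H^{s+\varepsilon}}\le n\Big\}.
\]

\begin{lemma}\label{closed}
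The set $E$ is closed in $H^s$. If it has non-empty interior, then it contains a ball centered at a trigonometric polynomial $\phi$ that has no zeros and has non-constant modulus.
\end{lemma}

\begin{proof}
Take a convergent sequence of data in $E$. By Lemma \ref{LWP} and \eqref{Ubound}, the solutions converge in $C_tL^2$ and are bounded in $L^{1/\alpha}_{t,x}$. Since $2<q<1/\alpha$, they converge in $L^q_{t,x}$. Hence the phases $\theta$ converge uniformly, and $z(t)$ converges in $L^2$ for each $t$. Fatou's lemma shows that $E$ is closed.

Trigonometric polynomials of non-constant modulus are dense in $H^s$. The range of such a polynomial is a null set in $\C$. Adding a suitable small constant therefore removes all zeros and keeps the modulus non-constant.
\end{proof}

In the next two lemmas we assume that $E$ contains such a ball. Constants may depend on $\phi$, on the radius of the ball, and on $\varepsilon,R,n$.

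\begin{lemma}\label{modes}
If $E$ has non-empty interior, then $\varepsilon\le\min(s,1)$.
\end{lemma}

\begin{proof}
We work in the Wiener algebra $\mathbb A$, with norm $\sum_k|\widehat f_k|$, on which $W_t$ is an isometry. Since $\phi$ has no zeros,
\[
F(\phi+h)=F(\phi)(1+h/\phi)^{\frac{p+1}2}(1+\bar h/\bar\phi)^{\frac{p-1}2}
\]
is a convergent power series in $h,\bar h$ for small $\|h\|_{\mathbb A}$. The same is true of $A(\phi+h)$. So the map $\cN$ in \eqref{veq} is smooth on a small ball about $\phi$ in $\mathbb A$, with bounded derivatives of each order.

For small $\|\xi\|_{\mathbb A}$, the contraction principle gives a solution $v\in C([0,t_0];\mathbb A)$ of \eqref{veq} with data $\phi+\xi$, where $0<t_0\le T_R/n$ is fixed. It depends smoothly on $\xi$, and its first four derivatives are uniformly bounded. If $\xi$ is a trigonometric polynomial, Gronwall's inequality for $\|\delta_yv\|_{L^2}$ gives $v\in L^\infty_tH^1$. Then $e^{i\theta}v$ solves \eqref{NLS} and lies in $X^{1,1}_{t_0}$. By uniqueness, it is the solution of Lemma \ref{LWP} whenever $\phi+\xi\in E$.

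By Duhamel's formula, $z(t)$ and its first four derivatives in $\xi$ are $O(t)$ in $\mathbb A$. Also $W_t\phi-\phi=O(t)$. So, for $k\in\mathbb Z$ and $t\le t_0$,
\begin{equation}\label{Z}
Z(\xi):=e^{itk^2}\widehat z_k(t)=i\int_0^te^{it'k^2}\big(\cN(\phi+W_{t'}\xi)\big)^{\wedge}_k\,dt'+O(t^2).
\end{equation}
The error bound is uniform in $k$, and also holds for the first three derivatives in $\xi$.

Let $j\in\{1,3\}$. Since $p>3$, the function $|\partial^jF(\phi)|$ is a non-zero multiple of $|\phi|^{p-j}$, and so is not constant. Fix $m\ne0$ such that the $m$-th Fourier coefficient of $\partial^jF(\phi)$ is non-zero. For large frequencies $k_1,\dots,k_j$, set
\[
k=m+\sum_{l=1}^jk_l,\qquad\Phi=k^2-\sum_{l=1}^jk_l^2,\qquad\xi_l=\zeta_lr_le^{ik_lx},\qquad r_l=r|k_l|^{-s},\qquad|\zeta_l|=1.
\]
Here $r>0$ is fixed so small that $\phi+\sum_{l\in S}\xi_l\in E$ for every $S\subset\{1,\dots,j\}$. Note that $\|\xi_l\|_{\mathbb A}=r_l$ tends to zero as $|k_l|\to\infty$. We will choose the frequencies so that $k$ differs from every $k_l$ and lies outside the spectrum of $\phi$.

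Write $\mathbf r=r_1\cdots r_j$. By the fundamental theorem of calculus,
\begin{equation}\label{fd}
\sum_{S\subset\{1,\dots,j\}}(-1)^{j-|S|}Z\Big(\sum_{l\in S}\xi_l\Big)=D^jZ(0)[\xi_1,\dots,\xi_j]+O\big(t\,\mathbf r\max_lr_l\big).
\end{equation}
By the definition of $E$, the left side is $O(|k|^{-s-\varepsilon})$. Multiply \eqref{fd} by $\bar\zeta_1\cdots\bar\zeta_j$ and average over the phases. This selects the coefficient of $\zeta_1\cdots\zeta_j$ in the real-multilinear form on the right, which we compute from \eqref{Z}.

The term $\omega v$ of $\cN$ does not contribute to the integral in \eqref{Z}, because its derivatives at $\phi$ in these directions are linear combinations of $\phi$ and the $e^{ik_lx}$. The coefficient is therefore
\[
i\,\mathbf r\,\big(\partial^jF(\phi)\big)^\wedge_m\int_0^te^{it'\Phi}\,dt'+O(t^2\mathbf r).
\]
If $t|\Phi|\le1$, the integral has modulus at least $t/2$. If moreover $t$ and the $r_l$ are sufficiently small, we may absorb both error terms and conclude that
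\begin{equation}\label{nec}
t\,\mathbf r\lesssim|k|^{-s-\varepsilon}.
\end{equation}

First take $j=1$ and let $k_1\to\infty$. Then $\Phi=2mk_1+m^2$. With $t=1/|\Phi|$, \eqref{nec} reads $|k|^{-1-s}\lesssim|k|^{-s-\varepsilon}$. Hence $\varepsilon\le1$.

Next take $j=3$ and
\[
(k_1,k_2,k_3)=(m\ell^2,\ m\ell,\ -m\ell),\qquad\ell\to\infty .
\]
Then $k=m(\ell^2+1)$ and $\Phi=m^2$, so $t$ can be a small constant independent of $\ell$. Since $\mathbf r\sim\ell^{-4s}\sim|k|^{-2s}$, \eqref{nec} gives $\varepsilon\le s$.
\end{proof}

\begin{lemma}\label{packet}
Suppose that $\rho<\min(s,1)$. If $E$ has non-empty interior, then $\varepsilon\le\rho$.
\end{lemma}

\begin{proof}
In this case $\sigma=s$ and $d>0$. Thus $s=\frac12-3\alpha$ and $\frac12<p\alpha<\frac56$. Let
\[
\xi=rN^{-\frac12-s}\sum_{N<k\le2N}e^{ikx},\qquad u_0=\phi+\xi,\qquad w=W_t\xi,\qquad J=[0,N^{-2}],
\]
where $r>0$ is fixed so small that $u_0\in E$ for all large $N$. All space-time norms in this proof are taken over $J\times\T$, and $N\to\infty$.

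Interpolating the $L^2_x$ and $L^\infty_x$ bounds for $w$ gives
\begin{equation}\label{wup}
\|w\|_{[\gamma]}\lesssim N^{3\alpha-3\gamma},\qquad0\le\gamma\le\tfrac12 .
\end{equation}
For $|x|\le\frac1{10N}$ and $0\le t\le\frac1{10N^2}$, all the phases $kx-k^2t$ have size less than $1$. On that set $|w|\gtrsim N^{3\alpha}$. Therefore
\begin{equation}\label{wlow}
\Big|\iint\bar wF(w)\Big|=\iint|w|^{p+1}\gtrsim N^{3(p+1)\alpha-3}=N^{-2s-\rho}.
\end{equation}

We compare this with $\iint\bar w\,\cN(v)$. By \eqref{Nbound},
\[
\int_J|\omega|\,dt\lesssim|J|^{1-q\alpha}=N^{-2(1+\rho)/3}=o(N^{-\rho}).
\]
In particular, $\theta\to0$ uniformly on $J$. Write
\[
v-w=(e^{-i\theta}-1)u+(u-W_tu_0)+W_t\phi.
\]
Then \eqref{Ubound}, \eqref{lwp} and the boundedness of $W_t\phi$ show that $\|v-w\|_{[\alpha]}\to0$. By H\"older's inequality and \eqref{wup},
\[
\iint|w||F(v)-F(w)|\lesssim\|w\|_{[1-p\alpha]}\|v-w\|_{[\alpha]}\big(\|v\|_{[\alpha]}+\|w\|_{[\alpha]}\big)^q=o(N^{-2s-\rho}).
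\]
The gauge term satisfies
\[
\Big|\iint\bar w\,\omega v\Big|\lesssim\|\xi\|_{H^{-s}}\|v\|_{L^\infty_tH^s}\int_J|\omega|\,dt=o(N^{-2s-\rho}).
\]
Combining these bounds with \eqref{wlow} and Duhamel's formula, we find
\[
N^{-2s-\rho}\lesssim\Big|\iint\bar w\,\cN(v)\Big|\lesssim\|z(N^{-2})\|_{H^{s+\varepsilon}}\|\xi\|_{H^{-s-\varepsilon}}\lesssim N^{-2s-\varepsilon}.
\]
Hence $\varepsilon\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemmas \ref{closed}, \ref{modes} and \ref{packet}, the set $E(\varepsilon,R,n)$ is closed and nowhere dense whenever $\varepsilon>\es$. The subspace $H^{s+\es}$ is a countable union of compact, hence nowhere dense, subsets of $H^s$. Remove from $H^s$ this subspace and all the sets $E(\varepsilon,R,n)$ with $\varepsilon>\es$ rational. By Baire's theorem, what remains is a dense $G_\delta$ set.

Let $u_0$ belong to this set, and suppose that $u-\lambda(t)W_tu_0\in L^\infty([0,T];H^{s+\varepsilon})$ for some $\varepsilon>\es$. We may take $\varepsilon$ rational. By Theorem \ref{main},
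\[
(\lambda(t)-e^{i\theta(t)})W_tu_0\in H^{s+\es}\qquad\text{for almost every }t.
\]
Since $u_0\notin H^{s+\es}$, this forces $\lambda=e^{i\theta}$ almost everywhere. Hence $z\in L^\infty([0,T];H^{s+\varepsilon})$. As $z$ is continuous in $L^2$, Fatou's lemma extends the bound to every $t\in[0,T]$. So $u_0\in E(\varepsilon,R,n)$ for some $R$ and $n$, a contradiction.
\end{proof}

\end{document}
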